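\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\hol}{Hol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\flow}{sf}
\newcommand{\bC}{\mathbb{C}}
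\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clM}{\mathcal{M}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frj}{\mathfrak{j}}

\begin{document}

\title{Perturbative $\SU(n)$ Casson invariants without Cerf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bai and Zhang that perturbative $\SU(n)$ Casson invariants of integer homology spheres exist for all $n\ge 3$. The weight of a critical orbit is defined directly, as the Euler characteristic of an orbit space, and it is a polynomial in the equivariant index up to a phase. No analysis of bifurcations is needed.
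\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Taubes \cite{Tau}, Casson's invariant of an integer homology sphere can be computed by counting irreducible critical orbits of a perturbed Chern--Simons functional with structure group $\SU(2)$. For larger groups this count depends on the perturbation, because irreducible orbits can branch off from reducible ones. Boden and Herald \cite{BH} found a correction term for $\SU(3)$, and variants of their invariant appear in \cite{BHK,CLM}. Herald \cite{Her} described the bifurcations for $\SU(4)$. The general case was settled by Bai and Zhang \cite{BZ}, and Bai \cite{Bai} later gave a symplectic formula for the resulting invariants.

The proof in \cite{BZ} follows a generic path of perturbations. It computes the codimension of every kind of degeneracy, and shows by induction on stabilizers that every wall-crossing is a combination of model bifurcations. A second induction produces weights that are unchanged by these models. In this paper we write the weights down at the outset and prove their invariance without examining a wall.

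Let $\clR(H)$ be the real representation ring of a compact group $H$. Let $\widetilde\clR_{\SU(n)}$ be the set of conjugacy classes of pairs $(H,\alpha)$, with $H\subset\SU(n)$ closed and $\alpha\in\clR(H)\otimes\bR$. A critical orbit $[B]$ of a slightly perturbed Chern--Simons functional has a spectral flow $Sf(B,p)\in\bZ$ to the trivial connection, a nearby flat connection $\hat B$, and an equivariant index $\ind B\in\widetilde\clR_{\SU(n)}$. These are recalled in Section \ref{subsec_index}. The result we prove is \cite[Theorem 1.1]{BZ}.

\begin{Theorem}\label{thm_main}
For each $n\ge3$ there is a function $w:\widetilde\clR_{\SU(n)}\to\bC$ such that the following holds for every integer homology sphere $Y$. For a generic holonomy perturbation $p$, the perturbed Chern--Simons functional on $Y\times\SU(n)$ has finitely many critical orbits, all non-degenerate. If $\clM_p^*$ and $\clM_p^r$ denote the sets of irreducible and reducible critical orbits, then
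\begin{equation}\label{eqn_main}
\lambda_w=\sum_{[B]\in\clM_p^*}(-1)^{Sf(B,p)}+\sum_{[B]\in\clM_p^r}e^{\pi i\CS(\hat B)/\pi^2}\,w(\ind B)
\end{equation}
has the same value for all sufficiently small non-degenerate $p$.
\end{Theorem}

The proof rests on two observations. The first concerns the weights. Let $\Fl$ be the manifold of complete flags in $\bC^n$. To a critical orbit in finite dimensions, with stabilizer $H$ and negative space $V$, we assign the number
\[
\frac1{n!}\,\chi\big((\Fl\times V)/H\big),
\]
where $\chi$ is the Euler characteristic with compact supports. The sum of these numbers over all critical orbits is again an Euler characteristic, so it does not depend on the Morse function. The factor $\Fl$ replaces the stabilizers by tori. This makes the weight equal to $(-1)^{\dim V}$ times a polynomial in the multiplicities of $V$. Hence both the weight and its invariance extend to the real multiplicities that occur in $\ind B$.

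The second observation is that a small change of perturbation can be cut into finitely many changes, each of which affects the critical points in only one Kuranishi chart. The finite-dimensional statement applies to each of them. Only single functionals need to be made non-degenerate, and one scalar equation, the vanishing of the trace of a Hessian, is enough to show that degeneracy is exceptional.

The paper is organized as follows. Section \ref{sec_Morse} defines the weights and proves their invariance in finite dimensions. Section \ref{sec_hol} sets up the Kuranishi charts and proves that generic perturbations are non-degenerate. Section \ref{sec_Casson} proves Theorem \ref{thm_main}, and Section \ref{sec_examples} evaluates some of the weights.

We close with some remarks on earlier work. The equivariant index and the use of Kuranishi reduction are taken from \cite{BZ}, and Lemma \ref{lem_abundance} is a version of a standard property of holonomy that is also proved there. No result of \cite{BZ} is assumed, and its description of bifurcations is neither used nor reproved. Bai and Zhang point out that their finite-dimensional count is the universal equivariant Euler characteristic of tom Dieck \cite{tD}; we take that remark as our starting point. The same Euler characteristic underlies G\k{e}ba's degree for equivariant gradient maps \cite{Geb}, extended to strongly indefinite functionals in \cite{GR}, and the case $\alpha=0$ of Proposition \ref{prop_finite} is an instance of the invariance of that degree. Passing to a maximal torus and dividing by the order of the Weyl group is a familiar device; compare Martin \cite{Mar} and Joyce \cite{Joy}. Euler characteristics of torus representations are studied more generally in \cite{PS}.

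\section{Weighted counts for equivariant Morse functions}\label{sec_Morse}

\subsection{Euler characteristics of orbit spaces}
Let $H$ be a compact Lie group and $M$ a closed smooth $H$--manifold. The \emph{nullity} of a critical point $x$ of an invariant function $\varphi$ is the dimension of $\ker\Hess_x\varphi/T_x(H\cdot x)$. The function is \emph{$H$--Morse} if all its nullities are zero. We write $H_x$ for the stabilizer of $x$, and $V_x$ and $V_x^+$ for the negative and positive spaces of $\Hess_x\varphi$. We use three classical facts.
\begin{enumerate}
\item[(M1)] $H$--Morse functions are dense among smooth invariant functions on $M$ \cite[Lemma 4.8]{Was}.
\item[(M2)] An $H$--Morse function builds $M$ by successive attachment of handles $H\times_{H_x}(D(V_x)\times D(V_x^+))$ along $H\times_{H_x}(\partial D(V_x)\times D(V_x^+))$, one for each critical orbit \cite[Section 4]{Was}. Here $D(\cdot)$ is the closed unit ball.
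\item[(M3)] $M$ is a finite $H$--CW complex \cite{Ill}.
\end{enumerate}

Throughout, $\chi$ is the Euler characteristic of rational cohomology with compact supports. It is additive for a closed subset and its complement, multiplicative for products, and invariant under proper homotopy equivalences. Also $\chi(\bR^d)=(-1)^d$. By (M3), it is defined on $(M\times V)/H$ for every finite-dimensional representation $V$.

\begin{Lemma}\label{lem_Morse}
Let $\varphi$ be $H$--Morse on $M$. For every closed $H$--manifold $X$ and every representation $U$ of $H$,
\[
\chi\big((X\times U\times M)/H\big)=\sum_{[x]}\chi\big((X\times U\times V_x)/H_x\big),
\]
where the sum is over the critical orbits of $\varphi$.
\end{Lemma}

\begin{proof}
The handles in (M2) filter $(X\times U\times M)/H$ by closed subsets whose successive differences are $(X\times U\times \inte D(V_x)\times D(V_x^+))/H_x$. Shrinking $D(V_x^+)$ to its center is a proper homotopy equivalence, and $\inte D(V_x)\cong V_x$ equivariantly.
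\end{proof}

\subsection{The weights}
From now on $G=\SU(n)$, with Lie algebra $\frg$ and center $Z$. A subgroup $H\subset G$ is called a \emph{commutant} if it is the centralizer of a subset of $G$. We regard $\clR(H/Z)$ as a subgroup of $\clR(H)$. A function on a real vector space is called \emph{polynomial} if it is so on each finite-dimensional subspace. A polynomial function on $\clR(H/Z)\otimes\bR$ is determined by its values on actual representations, since a polynomial that vanishes on $\bZ_{\ge0}^r$ is zero.

\begin{Lemma}\label{lem_poly}
For every commutant $H$ there is a unique polynomial function $P_H$ on $\clR(H/Z)\otimes\bR$ such that
\[
\frac1{n!}\,\chi\big((\Fl\times V)/H\big)=(-1)^{\dim V}P_H([V])
\]
for all representations $V$ of $H/Z$. Moreover $P_Z=1$.
\end{Lemma}

\begin{proof}
First let $V=\bR^a\oplus\bC_{\lambda_1}\oplus\dots\oplus\bC_{\lambda_b}$ be a representation of a torus $T$, with non-zero weights $\lambda_i$. Consider the subset on which the non-zero complex coordinates are those indexed by a set $I$. Its quotient by $T$ is the product of $\bR^a\times\bR_{>0}^{I}$ with a torus, and this torus is a point exactly when the $\lambda_i$, $i\in I$, are linearly independent. The quotient therefore has $\chi=(-1)^{a+|I|}$ in that case and $\chi=0$ otherwise. Summing over $I$ gives
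\begin{equation}\label{eqn_torus}
\chi(V/T)=(-1)^{\dim V}\sum_{\Gamma}\ \prod_{\lambda\in\Gamma}\big(-m_\lambda(V)\big).
\end{equation}
Here $\Gamma$ runs over the linearly independent sets of weights taken up to sign, including the empty set, and $m_\lambda(V)$ is the multiplicity of $\bC_\lambda$ as a real representation. The sum is a polynomial function of $[V]$.

By (M3), $\Fl$ is a finite union of open cells $(H/T_j)\times\bR^{d_j}$, where $T_j$ is the stabilizer in $H$ of a flag. Hence
\[
\chi\big((\Fl\times V)/H\big)=\sum_j(-1)^{d_j}\chi(V/T_j).
\]
Since $H$ is a commutant, $T_j$ is the intersection of $G$ with a unital $*$--algebra of matrices that are diagonal in an orthonormal basis adapted to the flag. So $T_j/Z$ is the unitary group of this algebra modulo scalars, which is a torus, and \eqref{eqn_torus} applies to each term. Finally, $P_Z=1$ because $\chi(\Fl)=n!$.
\end{proof}

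\begin{Definition}\label{def_omega}
For a commutant $H$ and $\alpha\in\clR(H/Z)\otimes\bR$, set
\[
\omega_H(\alpha):=e^{\pi i\dim\alpha}\,P_H(\alpha).
\]
\end{Definition}

By the uniqueness of $P_H$, this number depends only on the conjugacy class of $(H,\alpha)$.

\begin{Proposition}\label{prop_finite}
Let $H$ be a commutant and let $D$ be a closed ball about the origin in a representation $N$ of $H/Z$. Let $\varphi_0,\varphi_1$ be smooth invariant functions on $D$ that agree near $\partial D$. Suppose that each is $H$--Morse on $\inte D$, with finitely many critical orbits there, whose stabilizers are commutants. Then for every $\alpha\in\clR(H/Z)\otimes\bR$, the sum
\begin{equation}\label{eqn_finite}
\sum_{[x]\subset \inte D}\omega_{H_x}\big(\alpha|_{H_x}+[V_x]\big)
\end{equation}
over critical orbits is the same for $\varphi_0$ and $\varphi_1$.
\end{Proposition}

\begin{proof}
Choose closed balls $D_1\subset\inte D_2\subset D_2\subset\inte D$ about the origin, such that $\inte D_1$ contains all these critical orbits and the support of $\varphi_0-\varphi_1$. Identify $D$ with a hemisphere of the unit sphere $M\subset N\oplus\bR$. By (M1), there is an $H$--Morse function $\varphi$ on $M$ that is as $C^1$--close to $\varphi_0$ on $D_2$ as we wish. Let $\kappa$ be an invariant cut-off function that equals $1$ on $D_1$ and is supported in $\inte D_2$. The two functions $\varphi+\kappa(\varphi_i-\varphi)$ equal $\varphi_i$ on $D_1$, have no critical points in $D_2-\inte D_1$, and equal $\varphi$ outside $D_2$. So both are $H$--Morse on $M$.

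Apply Lemma \ref{lem_Morse} to both functions, with $X=\Fl$, and cancel the terms from $M-D_2$. This proves the proposition when $\alpha=[U]$ is an actual representation. The general case follows because \eqref{eqn_finite} is $e^{\pi i\dim\alpha}$ times a polynomial function of $\alpha$.
\end{proof}

\section{Holonomy perturbations and non-degeneracy}\label{sec_hol}

\subsection{Preliminaries}
Let $Y$ be an oriented integer homology sphere with a Riemannian metric and a base point $y_0$. Fix $k\ge2$. Let $\clC$ be the space of $L^2_k$ connections on $Y\times G$, let $\theta$ be the product connection, and let $\clG$ be the $L^2_{k+1}$ gauge group. For a unitary connection on a trivial bundle of any rank, with connection form $a$, put
\[
\cs=-\frac1{8\pi^2}\int_Y\tr\Big(a\wedge da+\frac23\,a\wedge a\wedge a\Big).
\]
On $\clC$ we set $\CS=4\pi^2n\cs$, so that $\CS$ has period $4\pi^2n$, as in \cite[Section 5.3]{BZ}. For the inner product $-n\tr(\xi\eta)$ on $\frg$, the $L^2$ gradient of $\CS$ is $*F_B$. Orthogonality always refers to the $L^2$ inner product.

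Evaluation at $y_0$ identifies the stabilizer $H_B$ of $B\in\clC$ with the centralizer of its holonomy, so $H_B$ is a commutant. Its Lie algebra is $\ker d_B$. The slice theorem \cite[Section 4.2]{DK} says that for a small ball $S_\epsilon$ in $\ker d_B^*$, the natural map $\clG\times_{H_B}(B+S_\epsilon)\to\clC$ is a diffeomorphism onto an open set.

A \emph{cylinder function} has the form
\[
B\mapsto\int_{D^2}h\big(\hol_{q_1(\cdot,z)}(B),\dots,\hol_{q_m(\cdot,z)}(B)\big)\,\nu(z).
\]
Here the $q_j:S^1\times D^2\to Y$ are immersions that agree near $\{0\}\times D^2$, the function $h:G^m\to\bR$ is smooth and invariant under simultaneous conjugation, and $\nu$ is a non-negative compactly supported $2$--form of integral $1$. As in \cite[Section 3]{KM}, fix a sequence $u_1,u_2,\dots$ of cylinder functions whose defining data are $C^\infty$--dense. The space $\clP$ of \emph{holonomy perturbations} is the separable Banach space of real sequences $p=(a_i)$ with $\|p\|=\sum C_i|a_i|<\infty$, for suitable constants $C_i$, and $f_p=\sum a_iu_i$. We use two analytic facts from \cite[Proposition 3.7 and Lemma 3.8]{KM}.
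\begin{enumerate}
\item[(P1)] The map $(p,B)\mapsto\grad f_p(B)$ is smooth from $\clP\times\clC$ to $L^2_k(T^*Y\otimes\frg)$. Its derivative in $B$ is a symmetric operator that is bounded on $L^2_j$ for $0\le j\le k$.
\item[(P2)] The set of $(p,[B])\in\clP\times\clC/\clG$ such that $B$ is critical for $\CS+f_p$ projects properly to $\clP$.
\end{enumerate}

In order to have cut-off functions, we enlarge the class of perturbations. Let $\clA$ be the algebra of functions $\Phi(u_1,\dots,u_r)$, with $r\ge1$ and $\Phi\in C^\infty(\bR^r)$. Given $g_1,\dots,g_m\in\clA$, we call
\[
\clL=\CS+f_p+\sum_js_jg_j,\qquad (p,s)\in\clP\times\bR^m,
\]
a \emph{family}, and we call its members \emph{functionals}. The phrase ``$\clL$ near $\clL_0$'' refers to members of a family with nearby parameters.

By the chain rule, (P1) holds for the perturbations in a family. Since each $u_i$ is bounded, the gradient of $g\in\clA$ at $B$ is $\grad f_{p'}(B)$ for some $p'$ in a compact subset of $\clP$ that depends only on $g$. So (P2) also holds for families. We use it in the following form.
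\begin{enumerate}
\item[(C)] The critical set of a functional $\clL_0$ is compact modulo $\clG$. Any invariant open set containing it also contains the critical set of every $\clL$ near $\clL_0$.
\end{enumerate}

Let $Q_{B,\clL}$ be the derivative of $\grad\clL$ at $B$. The \emph{extended Hessian} is the self-adjoint operator
\[
K_{B,\clL}(\xi,b)=(d_B^*b,\ d_B\xi+Q_{B,\clL}\,b)
\]
on $\frg$--valued $0$--forms and $1$--forms. It is Fredholm from $L^2_k$ to $L^2_{k-1}$. If $B$ is critical, then $Q_{B,\clL}$ vanishes on $\ima d_B$, and so it restricts to a self-adjoint Fredholm operator on $\ker d_B^*$. The \emph{nullity} of $B$ is the dimension of $\ker Q_{B,\clL}/\ima d_B$. We call $B$ \emph{non-degenerate} if its nullity is zero, and we call $\clL$ non-degenerate if all its critical points are. A perturbation $p$ is non-degenerate if $\CS+f_p$ is.

\subsection{Kuranishi charts}
Let $B_0$ be a critical point of $\clL_0$, possibly degenerate, with stabilizer $H$. Split $S=\ker d_{B_0}^*$ orthogonally and $H$--invariantly as $N\oplus W$, where $N$ is the kernel of $Q_{B_0,\clL_0}$ on $S$. For small invariant closed balls $D\subset N$ and $D'\subset W$ about the origin, we call the open set $\clO=\clG\cdot(B_0+\inte D+\inte D')$ a \emph{chart} at $B_0$. When $N=0$, we have $\inte D=D$ and $\partial D=\emptyset$.

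\begin{Lemma}\label{lem_chart}
There are arbitrarily small charts at $B_0$ such that, in any family containing $\clL_0$, the following hold for $\clL$ near $\clL_0$.
\begin{enumerate}
\item For each $x\in D$ there is exactly one $\psi(x)\in D'$ such that $d\clL$ vanishes on $W$ at $\iota_\clL(x):=B_0+x+\psi(x)$. The map $\psi$ is $H$--equivariant and smooth in $(\clL,x)$. Its derivative in $x$ tends to zero as $(\clL,x)\to(\clL_0,0)$.
\item Put $\varphi_\clL=\clL\circ\iota_\clL$. Then $\iota_\clL$ matches the critical $H$--orbits of $\varphi_\clL$ in $\inte D$ with the critical gauge orbits of $\clL$ in $\clO$, preserving stabilizers and nullities.
\item For $p\in\clP$, the derivative of $\varphi_{\clL+tf_p}$ at $t=0$ is $f_p\circ\iota_\clL$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (P1) and linearity in $p$, there is a neighborhood of $B_0$ on which $\grad f_p$ and its derivative are bounded by a multiple of $\|p\|$. On this neighborhood, which does not depend on the family, $\grad\clL\to\grad\clL_0$ in $C^1$ as $\clL\to\clL_0$. The operator $Q_{B_0,\clL_0}$ vanishes on $N$ and maps $W$ isomorphically onto its $L^2_{k-1}$ closure. Part (1) is now the contraction mapping principle with parameters, which also gives $\psi(D)\subset\inte D'$. Part (3) holds because $\psi$ takes values in $W$, on which $d\clL$ vanishes.

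By the slice theorem, a point $B$ of the slice is critical for $\clL$ if and only if it is critical for $\clL|_{B_0+S}$. This gives the bijection in (2) and the equality of stabilizers. Let $B=\iota_\clL(x)$ be critical, and regard $Q=Q_{B,\clL}$ as a bilinear form. Differentiating the equation in (1) shows that $\ima d\iota_\clL(x)$ is $Q$--orthogonal to $W$, on which $Q$ is non-degenerate. So $d\iota_\clL(x)$ identifies $\ker\Hess_x\varphi_\clL$ with the radical of $Q|_S$. By the slice theorem, $S+\ima d_B$ is the whole tangent space and $S\cap\ima d_B=T_B(H\cdot B)$. Since $Q$ vanishes on $\ima d_B$, the nullities agree.
\end{proof}

Taking $N=0$ shows that non-degenerate critical orbits are isolated. By (C), a non-degenerate functional therefore has finitely many critical orbits.

\subsection{Generic perturbations}

\begin{Lemma}\label{lem_abundance}
\begin{enumerate}
\item The functions $u_i$ separate gauge orbits.
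\item In a chart at $B_0$, the $2$--jet at $0$ of any smooth $H$--invariant function on $N$ is the $2$--jet of $f_p\circ\iota_{\clL_0}$ for some $p\in\clP$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use immersed loops at $y_0$ that share a fixed germ there. Their holonomies approximate the holonomy along any piecewise smooth based loop, together with its derivative in the connection. A finite set of such loops gives a map $\hol:\clC\to G^m$. Let $h$ be a smooth invariant function on $G^m$. Thicken the loops to solid tori, concentrate $\nu$ near the center of $D^2$, and approximate the resulting data by those of the $u_i$. Since $L^2_k\subset C^0$, this gives a sequence of $u_i$'s that converges to $h\circ\hol$, with all derivatives, along any finite-dimensional smooth family of connections. The jets in (2) form a linear subspace of a finite-dimensional space, hence a closed one. So it suffices to prove both parts for the functions $h\circ\hol$.

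Suppose that $v\in G$ conjugates every holonomy of $B$ to that of $B'$. Then
\begin{equation}\label{eqn_transport}
y\mapsto\hol_\gamma(B')\,v\,\hol_\gamma(B)^{-1},\qquad\text{$\gamma$ a path from $y_0$ to $y$},
\end{equation}
does not depend on $\gamma$, and it is a gauge transformation taking $B$ to $B'$. If $B$ and $B'$ are inequivalent, no such $v$ exists. By the compactness of $G$, finitely many loops already exclude every $v$. This proves (1).

Similarly, suppose that the derivative of every holonomy at $B_0$ in the direction $b$ is the infinitesimal conjugation by one element $\xi\in\frg$. Differentiating \eqref{eqn_transport} with $B=B_0$, $B'=B_0+tb$ and $v=e^{t\xi}$ shows that $b\in\ima d_{B_0}$. If $b\in N$, this forces $b=0$. Descending chains of closed subgroups of $G$, and of subspaces of $N\oplus\frg$, are eventually constant. We can therefore choose finitely many loops such that $\hol(B_0)$ has stabilizer $H$ and $d\hol$ maps $N$ injectively to the normal space of its orbit. Then
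\[
[v,x]\mapsto v\,\hol(\iota_{\clL_0}(x))\,v^{-1}
\]
embeds a neighborhood of the zero section of $G\times_HN$ in $G^m$. Extending and averaging, we see that every smooth invariant function on $N$ equals $h\circ\hol\circ\iota_{\clL_0}$ near $0$ for some $h$.
\end{proof}

\begin{Proposition}\label{prop_generic}
For any functional $\clL$, the set of $p\in\clP$ such that $\clL+f_p$ is non-degenerate is residual.
\end{Proposition}

\begin{proof}
Consider the pairs $(p,B)$ such that $B$ is a degenerate critical point of $\clL+f_p$. Sort them into countably many classes, according to the nullity of $B$ and the dimension and number of components of $H_B$. Since $\clP\times\clC$ is second countable, it suffices to show that each pair $(p_0,B_0)$ has a neighborhood in its class whose projection to $\clP$ is meager.

Take a chart at $B_0$ for $\clL_0=\clL+f_{p_0}$, and write $\varphi_p$ for $\varphi_{\clL+f_p}$. A nearby pair in the same class corresponds to a critical point $x$ of $\varphi_p$ near $0$. The subgroup $H_x\subset H$ has the same dimension and number of components as $H$, so $x$ lies in the fixed subspace $N^H$. The nullity of $x$ is $\dim N$, so $\Hess_x\varphi_p=0$. In particular $(p,x)$ is a zero of the map
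\[
\Theta(p,x)=\big(\grad\varphi_p(x),\ \tr\Hess_x\varphi_p\big)\in N^H\oplus\bR,
\]
which is defined near $(p_0,0)$ in $\clP\times N^H$.

Apply Lemma \ref{lem_abundance}(2) to the functions $\langle v,\cdot\rangle$, $v\in N^H$, and to $|\cdot|^2$. Since $N\ne0$, Lemma \ref{lem_chart}(3) shows that $\partial\Theta/\partial p$ is surjective at $(p_0,0)$. Near this point, $\Theta^{-1}(0)$ is therefore a submanifold of codimension $\dim N^H+1$. Its projection to $\clP$ is Fredholm of index $-1$, and has meager image by the Sard--Smale theorem \cite{Sma}.
\end{proof}

\section{The $\SU(n)$ Casson invariants}\label{sec_Casson}

\subsection{The equivariant index}\label{subsec_index}
This subsection recalls the index of \cite{BZ} and checks that it is well defined.

Every gauge orbit contains a connection whose stabilizer consists of constant gauge transformations. To find one, split the associated $\bC^n$--bundle into irreducible parallel summands. These are trivial because $H^2(Y;\bZ)=0$, and we trivialize isomorphic summands in the same way. The resulting unitary gauge transformation can be rescaled to have determinant $1$ because $H^1(Y;\bZ)=0$. We always use such representatives. The points of a slice through one of them are of the same kind.

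Let $H\supset Z$ be a closed group of constant gauge transformations. Consider $H$--equivariant self-adjoint operators that differ from $K_{\theta,\CS}$ by an operator bounded on $L^2$ and on $L^2_k$. For two of them, let $\flow(K,K')\in\clR(H/Z)$ be the spectral flow from $K+\epsilon$ to $K'+\epsilon$, for small $\epsilon>0$. It is the sum of the eigenspaces that cross zero upwards, minus the sum of those that cross downwards. It does not depend on the path, since the operators form an affine space. It is additive, commutes with restriction to subgroups, and vanishes along a path whose kernels have constant dimension. For $B$ fixed by $H$, put
\[
Sf_H(B,\clL)=\flow(K_{B,\clL},K_{\theta,\CS}).
\]
When $\clL=\CS+f_p$, the dimension of this class is the integer $Sf(B,p)$ in \eqref{eqn_main}.

Decompose $\bC^n=\bigoplus_UU\otimes E_U$, where $U$ runs over the irreducible complex representations of $H$ that occur. A connection $A$ fixed by $H$ has the form $\bigoplus1\otimes A_U$, with $A_U$ a unitary connection on $Y\times E_U$. Regarding $\Hom_\bC(U,\bC^n)$ as a real representation, define
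\[
c_H(A)=2\sum_U\cs(A_U)\,[\Hom_\bC(U,\bC^n)]\in\clR(H/Z)\otimes\bR.
\]
Since $\cs$ is additive under direct sums,
\begin{equation}\label{eqn_c}
c_H(A)|_J=c_J(A)\quad\text{for }Z\subset J\subset H,\qquad\dim c_H(A)=\CS(A)/\pi^2.
\end{equation}

\begin{Lemma}\label{lem_delta}
There is $\delta>0$, independent of $H$, such that $c_H(A)=c_H(A')$ whenever $A,A'$ are flat, fixed by $H$, and $\|A-A'\|_{C^0}<2\delta$.
\end{Lemma}

\begin{proof}
The real algebraic set $\Hom(\pi_1Y,\U(r))$ has finitely many components. Each is connected by piecewise smooth paths, along which $\cs$ is constant modulo $\bZ$. So $\cs$ takes finitely many values modulo $\bZ$ on flat connections of rank at most $n$. On the other hand, flatness gives $\cs(A_U')-\cs(A_U)=\frac1{24\pi^2}\int_Y\tr(a\wedge a\wedge a)$ with $a=A_U'-A_U$, and this is small when $\delta$ is small.
\end{proof}

Let $\clU$ be the set of $B\in\clC$ for which there is a flat connection $\hat B$, fixed by $H_B$, with $\|B-\hat B\|_{C^0}<\delta$. This set is invariant and contains the flat connections. It is open, because the same $\hat B$ serves for all points of a small slice through $B$. By (C), there is $r_0>0$ such that all critical points of $\CS+f_p$ lie in $\clU$ when $\|p\|<r_0$.

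\begin{Definition}\label{def_index}
Let $B\in\clU$ be a critical point of $\clL$ with stabilizer $H$, and let $\frh$ be the Lie algebra of $H$. Define
\[
\ind B=Sf_H(B,\clL)-[\frh]-c_H(\hat B),\qquad \mu(B,\clL)=\ind B+2[\frh].
\]
\end{Definition}

By Lemma \ref{lem_delta}, the choice of $\hat B$ does not matter. To check gauge invariance, suppose that $B$ and $gB$ both have constant stabilizers. After a constant conjugation we may assume that $g(y_0)=1$. Then $g$ commutes with $H$, so $g=\bigoplus1\otimes g_U$, and we use $g\hat B$ as the flat connection near $gB$. Each $g_U$ defines a bundle on $S^1\times Y$ of rank $r_U=\dim E_U$, with first Chern class zero and second Chern number $k_U=\cs(\hat B_U)-\cs(g_U\hat B_U)$. The class $\flow(K_{B,\clL},K_{gB,\clL})$ is the equivariant index of $d^*\oplus d^+$ on $S^1\times Y$, coupled to the adjoint bundle \cite[Section 7]{APS}. By the index theorem, applied to the summands of the endomorphism bundle, its complexification is
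\[
\sum_{U,U'}2\,(r_{U'}k_U+r_Uk_{U'})\,[\Hom_\bC(U,U')].
\]
This is also the complexification of $c_H(\hat B)-c_H(g\hat B)$. Hence $\ind B$ is a well-defined element of $\widetilde\clR_G$.

\begin{remark}
The classes $2[\Hom_\bC(U,\bC^n)]$ are the spectral flows $\tau_i$ of \cite[Section 5.3]{BZ}, taken in the direction that makes the index gauge invariant. Summands of rank one are omitted there; they contribute nothing, since $\cs$ vanishes on flat line bundles over $Y$. Lemma \ref{lem_delta} shows that $c_H(\hat B)$ is locally constant on the $H$--fixed part of $\clU$, so for small perturbations our choice of $\hat B$ gives the same value as the choice made there. We work with $\mu$ because it is $\mu$, rather than $\ind$, that satisfies Lemma \ref{lem_index} with these conventions. The difference depends only on $H$ and will be absorbed into $w$.
\end{remark}

\subsection{Comparison of the weighted counts}
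Let $\clL$ be a non-degenerate functional whose critical set lies in $\clU$. Define
\begin{equation}\label{eqn_lambda}
\lambda(\clL)=\sum_{[B]}e^{\pi i\CS(\hat B)/\pi^2}\,\omega_{H_B}\big(\mu(B,\clL)\big),
\end{equation}
where the sum is over the critical orbits. The exponential is gauge invariant because $\CS$ has period $4\pi^2n$. The next lemma is proved in Section \ref{subsec_proof_index}.

\begin{Lemma}\label{lem_index}
Let $B_0\in\clU$ be a critical point of $\clL_0$. In a sufficiently small chart at $B_0$, the following holds for $\clL$ near $\clL_0$. If $x$ is a critical point of $\varphi_\clL$ with nullity zero and $B=\iota_\clL(x)$, then we may take $\hat B=\hat B_0$, and
\[
\mu(B,\clL)=\mu(B_0,\clL_0)|_{H_x}+[V_x].
\]
\end{Lemma}

From now on all charts are taken this small.

\begin{Corollary}\label{cor_local}
Suppose that the critical set of $\clL_0$ lies in $\clU$.
\begin{enumerate}
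\item If $\clL_0$ is non-degenerate, then so is every $\clL$ near $\clL_0$, and $\lambda(\clL)=\lambda(\clL_0)$.
\item Let $\clO$ be a chart for $\clL_0$. Let $\clL,\clL'$ be non-degenerate and near $\clL_0$, and suppose that they agree on a neighborhood of $\iota_\clL(\partial D)$. Then the critical orbits in $\clO$ contribute equally to $\lambda(\clL)$ and $\lambda(\clL')$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Cover the critical set of $\clL_0$ by finitely many disjoint charts, each with $N=0$. By (C), they contain all critical orbits of $\clL$. By Lemmas \ref{lem_chart} and \ref{lem_index}, each contains exactly one, which is non-degenerate and contributes the same term as the center of the chart.

(2) By the uniqueness in Lemma \ref{lem_chart}(1), we have $\iota_\clL=\iota_{\clL'}$, and hence $\varphi_\clL=\varphi_{\clL'}$, near $\partial D$. By Lemma \ref{lem_index}, each contribution is $e^{\pi i\CS(\hat B_0)/\pi^2}$ times the sum \eqref{eqn_finite} with $\alpha=\mu(B_0,\clL_0)$. Now apply Proposition \ref{prop_finite}.
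\end{proof}

\begin{Proposition}\label{prop_invariance}
If $p_0,p_1\in\clP$ are non-degenerate and have norm less than $r_0$, then $\lambda(\CS+f_{p_0})=\lambda(\CS+f_{p_1})$.
\end{Proposition}

\begin{proof}
By Corollary \ref{cor_local}(1), we may move $p_1$ slightly so that $p_1-p_0$ has finitely many non-zero entries. Then $f=f_{p_1-p_0}$ belongs to $\clA$. For $t\in[0,1]$ put $\clL_t=\CS+f_{p_0}+tf$. The critical set of $\clL_t$ lies in $\clU$.

\textbf{Step 1.} Fix $t$. We construct cut-off functions adapted to the critical set of $\clL_t$. Choose a chart $\clO$ at a critical point $B$. The union of $\clG\cdot\iota_{\clL_t}(\partial D)$ with the set of critical points outside $\clO$ is compact modulo $\clG$, and it does not contain $B$. By Lemma \ref{lem_abundance}(1) and compactness, for large $r$ the map $(u_1,\dots,u_r)$ sends $B$ outside the image of this union. So there is $\rho\in\clA$ that equals $1$ near $B$ and vanishes near the union.

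By compactness again, we obtain finitely many charts $\clO_j$, with balls $D_j$ and cut-off functions $\rho_j$, $1\le j\le m$, such that the interiors of the sets $\{\rho_j=1\}$ cover the critical set. Put
\[
\sigma_j=1-\prod_{i\le j}(1-\rho_i)\in\clA.
\]
Then $\sigma_0=0$, the function $\sigma_m$ equals $1$ near the critical set, and $\sigma_j-\sigma_{j-1}$ is supported in $\supp\rho_j$.

\textbf{Step 2.} We show that there are a neighborhood $I_t$ of $t$ in $[0,1]$ and $\epsilon_t>0$ such that, for any $s,s'\in I_t$,
\begin{equation}\label{eqn_step}
\lambda(\clL_s+f_p)=\lambda(\clL_{s'}+f_p)
\end{equation}
for a residual set of $p$ with $\|p\|<\epsilon_t$. Consider the functionals
\[
\clL^{(j)}=\clL_s+f_p+(s'-s)\,\sigma_jf,\qquad 0\le j\le m.
\]
They belong to one family, and they tend to $\clL_t$ as $(s,s',p)\to(t,t,0)$. By (C) and Lemma \ref{lem_chart}(1), we can choose $I_t$ and $\epsilon_t$ so that Corollary \ref{cor_local}(2) applies to them in each chart, and so that for all $i,j$:
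\begin{enumerate}
\item[(a)] the critical points of $\clL^{(i)}$ and of $\clL_{s'}+f_p$ lie in $\clU\cap\inte\{\sigma_m=1\}$;
\item[(b)] the critical points of $\clL^{(i)}$ in $\supp\rho_j$ lie in $\clO_j$;
\item[(c)] in the chart $\clO_j$, the set $\iota_{\clL^{(i)}}(\partial D_j)$ is disjoint from $\supp\rho_j$.
\end{enumerate}
By Proposition \ref{prop_generic}, all the $\clL^{(j)}$ are non-degenerate for a residual set of $p$. Take such a $p$.

The functionals $\clL^{(j-1)}$ and $\clL^{(j)}$ agree outside $\supp\rho_j$. By (b), they have the same critical orbits outside $\clO_j$, with the same Hessians. By (c) and Corollary \ref{cor_local}(2), their contributions from $\clO_j$ are equal. Hence $\lambda(\clL^{(j-1)})=\lambda(\clL^{(j)})$. Now $\clL^{(0)}=\clL_s+f_p$, and by (a), $\clL^{(m)}$ agrees with $\clL_{s'}+f_p$ near all critical points of either. This proves \eqref{eqn_step}.

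\textbf{Step 3.} Subdivide $[0,1]$ into finitely many intervals, each contained in some $I_t$. A finite intersection of residual sets is dense, so \eqref{eqn_step} gives arbitrarily small $p$ with $\lambda(\clL_0+f_p)=\lambda(\clL_1+f_p)$. Corollary \ref{cor_local}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $H$ is a commutant and $\alpha\in\clR(H/Z)\otimes\bR$, set
\[
w(H,\alpha)=\omega_H\big(\alpha+2[\frh]\big).
\]
On the rest of $\widetilde\clR_G$ set $w=0$. This function depends only on $n$.

By Proposition \ref{prop_generic} and the observation after Lemma \ref{lem_chart}, a generic $p$ gives finitely many critical orbits, all non-degenerate. Let $p$ be non-degenerate with $\|p\|<r_0$. The reducible terms of \eqref{eqn_main} and \eqref{eqn_lambda} agree by definition. By \eqref{eqn_c}, the term of $[B]$ in \eqref{eqn_lambda} equals
\begin{equation}\label{eqn_term}
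(-1)^{Sf(B,p)+\dim H_B}\,P_{H_B}\big(\mu(B,\CS+f_p)\big).
\end{equation}
For irreducible $B$ we have $H_B=Z$ and $P_Z=1$, so this is $(-1)^{Sf(B,p)}$. Therefore $\lambda_w=\lambda(\CS+f_p)$, which is independent of $p$ by Proposition \ref{prop_invariance}.
\end{proof}

\subsection{Proof of Lemma \ref{lem_index}}\label{subsec_proof_index}
Write $J=H_x$, with Lie algebra $\frj=\ker d_B$, and put $Q=Q_{B,\clL}$ and $K_0=K_{B_0,\clL_0}$. The group $J\subset H$ fixes $\hat B_0$, so in a small chart we may take $\hat B=\hat B_0$. By \eqref{eqn_c}, it remains to prove that
\begin{equation}\label{eqn_flow}
\flow(K_{B,\clL},K_0)=[\frh]-[\frj]+[V_x]\quad\text{in }\clR(J/Z).
\end{equation}
All operators below are $J$--equivariant. We first replace $d_B$ by an operator adapted to the chart, and then reduce to $\ker K_0=\frh\oplus N$.

\textbf{Step 1.} Decompose a $0$--form as $\xi=\xi_0+\xi_1$, with $\xi_0\in\frh$ and $\xi_1\perp\frh$. Define $\ell:\frh\to N$ by $\ell\xi_0=[x,\xi_0]$. Its kernel is $\frj$ and its image is $T_x(H\cdot x)$. Put
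\[
\Lambda\xi=\ell\xi_0+d_{B_0}\xi_1,
\]
and note that the two terms are orthogonal. Since $\psi$ is equivariant,
\[
d_B\xi-\Lambda\xi=d\psi_x(\ell\xi_0)+[B-B_0,\xi_1].
\]
For a small chart and $\clL$ near $\clL_0$, both $d\psi_x$ and $\|B-B_0\|_{C^0}$ are small. Together with the Poincar\'e inequality for $\xi_1$, this gives $\|d_B\xi-\Lambda\xi\|_{L^2}\le\frac12\|\Lambda\xi\|_{L^2}$. So for $t\in[0,1]$, the operator $\Lambda_t=(1-t)d_B+t\Lambda$ vanishes on $\frj$ and satisfies
\begin{equation}\label{eqn_positive}
\langle\Lambda_t\xi,d_B\xi\rangle>0\quad\text{for }\xi\notin\frj.
\end{equation}

Let $T_t(\xi,b)=(\Lambda_t^*b,\ \Lambda_t\xi+Qb)$, so that $T_0=K_{B,\clL}$. Suppose that $T_t(\xi,b)=0$. Since $Qb\perp\ima d_B$, pairing the second component with $d_B\xi$ gives $\xi\in\frj$, and then $Qb=0$. As $B$ is non-degenerate, $b=d_B\eta$ for some $\eta$. Now $\langle\Lambda_t\eta,d_B\eta\rangle=\langle\eta,\Lambda_t^*b\rangle=0$, so $b=0$ by \eqref{eqn_positive}. Thus $\ker T_t=\frj$ for all $t$, and $\flow(K_{B,\clL},T_1)=0$.

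\textbf{Step 2.} With respect to $E=\ker K_0$ and $E^\perp$, write
\[
T_1=\begin{pmatrix}X_{11}&X_{21}^*\\X_{21}&X_{22}\end{pmatrix}.
\]
Since $T_1$ is close to $K_0$ as an operator from $L^2_k$ to $L^2_{k-1}$, the segment from $X_{22}$ to $K_0|_{E^\perp}$ consists of invertible operators. Let $R=X_{11}-X_{21}^*X_{22}^{-1}X_{21}$ be the Schur complement. The path
\[
\begin{pmatrix}R+t^2X_{21}^*X_{22}^{-1}X_{21}&tX_{21}^*\\tX_{21}&X_{22}\end{pmatrix},\qquad t\in[0,1],
\]
joins $R\oplus X_{22}$ to $T_1$, and all its kernels are isomorphic to $\ker R$. Hence $\flow(T_1,K_0)=\flow(R\oplus X_{22},\,0\oplus K_0|_{E^\perp})$, which is the class of the negative space of $R$.

\textbf{Step 3.} We compute $R$, using that $Re=T_1\tilde e$ whenever $\tilde e\in e+E^\perp$ and $T_1\tilde e\in E$. Let $e=(\xi_0,y)\in\frh\oplus N$ and put $v=y+d\psi_x(y)$. We have $Qv\perp W$, as in the proof of Lemma \ref{lem_chart}. It follows that the $N$--component of $Qv$ is $(\Hess_x\varphi_\clL)y$, and that
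\[
Qv=(\Hess_x\varphi_\clL)y-d_{B_0}\xi_1\quad\text{for some }\xi_1\perp\frh.
\]
Also $\Lambda^*v=\ell^*y$, because $d_{B_0}^*v=0$. Taking $\tilde e=(\xi_0+\xi_1,v)$, we find
\[
R=\begin{pmatrix}0&\ell^*\\\ell&\Hess_x\varphi_\clL\end{pmatrix}.
\]
The Hessian vanishes on $\ima\ell$. So $R$ is the direct sum of the Hessian on $(\ima\ell)^\perp$ and the operator $\left(\begin{smallmatrix}0&\ell^*\\\ell&0\end{smallmatrix}\right)$ on $\frh\oplus\ima\ell$. Their negative spaces are isomorphic to $V_x$ and $\frh/\frj$ respectively. This proves \eqref{eqn_flow}. \qed

\section{Computations and examples}\label{sec_examples}

Suppose that $B$ is a sum of pairwise non-isomorphic irreducible connections of ranks $n_1,\dots,n_r$. Then $H=H_B$ consists of the block scalar matrices $(z_1,\dots,z_r)$ in $G$. The non-trivial irreducible representations that occur in $\mu$ are the planes $\bC_{ij}$, $i<j$, of weight $z_i/z_j$. Let $m_{ij}\in\bR$ be their multiplicities.

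The Schubert cell of a permutation $\tau\in S_n$ is a complex representation of $H$. It contains $\bC_{ij}$ with multiplicity $a_{ij}(\tau)$, the number of inversions of $\tau$ with one entry in block $i$ and the other in block $j$. A set of weights $z_i/z_j$ is linearly independent exactly when the edges $ij$ form a forest. So \eqref{eqn_torus} gives
\[
P_H(\mu)=\frac1{n!}\sum_{\tau\in S_n}\ \sum_{\Gamma}\ \prod_{ij\in\Gamma}\big(-m_{ij}-a_{ij}(\tau)\big),
\]
where $\Gamma$ runs over the forests with vertex set $\{1,\dots,r\}$.

Each pair is an inversion of half of all permutations. For $r=2$ the formula therefore becomes
\[
P_H(\mu)=1-m_{12}-\frac{n_1n_2}2.
\]
In particular, let $n=3$ and $(n_1,n_2)=(2,1)$, and let $Sf^\perp$ be the real dimension of the non-trivial part of $Sf_H$. Then $m_{12}=\frac12Sf^\perp-2\cs(\hat B)$, and the term \eqref{eqn_term} is
\[
\tfrac12(-1)^{Sf(B,p)}\big(Sf^\perp-4\cs(\hat B)\big).
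\]
Up to sign conventions and the normalizing constant chosen in \cite{BH}, this is the correction term of Boden and Herald.

\begin{thebibliography}{BHK01}

\bibitem[APS76]{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[Bai21]{Bai} S.~Bai, \emph{A symplectic formula of generalized Casson invariants}, arXiv:2102.03665.

\bibitem[BZ20]{BZ} S.~Bai and B.~Zhang, \emph{Equivariant Cerf theory and perturbative $\SU(n)$ Casson invariants}, arXiv:2009.01118.

\bibitem[BH98]{BH} H.~U. Boden and C.~M. Herald, \emph{The $\SU(3)$ Casson invariant for integral homology 3-spheres}, J. Differential Geom. \textbf{50} (1998), 147--206.

\bibitem[BHK01]{BHK} H.~U. Boden, C.~M. Herald and P.~Kirk, \emph{An integer valued $\SU(3)$ Casson invariant}, Math. Res. Lett. \textbf{8} (2001), 589--603.

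\bibitem[CLM02]{CLM} S.~E. Cappell, R.~Lee and E.~Y. Miller, \emph{A perturbative $\SU(3)$ Casson invariant}, Comment. Math. Helv. \textbf{77} (2002), 491--523.

\bibitem[DK90]{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem[Geb97]{Geb} K.~G\k{e}ba, \emph{Degree for gradient equivariant maps and equivariant Conley index}, Topological nonlinear analysis II, Birkh\"auser, 1997, 247--272.

\bibitem[GR11]{GR} A.~Go{\l}\k{e}biewska and S.~Rybicki, \emph{Global bifurcations of critical orbits of $G$-invariant strongly indefinite functionals}, Nonlinear Anal. \textbf{74} (2011), 1823--1834.

\bibitem[Her06]{Her} C.~M. Herald, \emph{Transversality for equivariant exact 1-forms and gauge theory on 3-manifolds}, Adv. Math. \textbf{200} (2006), 245--302.

\bibitem[Ill83]{Ill} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

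\bibitem[Joy07]{Joy} D.~Joyce, \emph{Motivic invariants of Artin stacks and `stack functions'}, Q. J. Math. \textbf{58} (2007), 345--392.

\bibitem[KM11]{KM} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem[Mar00]{Mar} S.~Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem[PS26]{PS} N.~Peters and C.~Seaton, \emph{Higher orbifold Euler characteristics of torus representations}, arXiv:2611.22555.

\bibitem[Sma65]{Sma} S.~Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem[Tau90]{Tau} C.~H. Taubes, \emph{Casson's invariant and gauge theory}, J. Differential Geom. \textbf{31} (1990), 547--599.

\bibitem[tD87]{tD} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem[Was69]{Was} A.~G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

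\end{thebibliography}

\end{document}
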